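\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{$\mathrm{C}^*$}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
\LARGE \textbf{Finite index extensions of a simple C$^*$-algebra at distance less than one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\

\noindent \textsc{Abstract.}
We determine the optimal constant in the perturbation theorem of Ino and Watatani for intermediate \Cs-subalgebras. Let $C$ be a simple unital \Cs-algebra of finite index in $A$. If a \Cs-algebra $B$ contains $C$ and its Kadison--Kastler distance from $A$ is less than one, then $B=uAu^*$ for a unitary $u\in C'\cap C^*(A,B)$ with $\|u-1\|\le 4d(A,B)$. The ambient algebra is arbitrary, $A$ and $B$ need not be simple, and no conditional expectation from or onto $B$ is assumed. If $C$ has finite index in both algebras, then near inclusions with any constant less than one are also unitarily implemented.

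\section{Introduction}

Kadison and Kastler \cite{KK} measured the distance $d(A,B)$ between two operator algebras by comparing their unit balls, and asked whether close algebras are unitarily conjugate. The answer is positive for separable nuclear \Cs-algebras by Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}, and negative for general \Cs-algebras by Choi and Christensen \cite{CC}. The recent preprints \cite{O1,O2} give a positive answer for von Neumann algebras and a counterexample among separable \Cs-algebras.

Ino and Watatani \cite{IW} replaced nuclearity by finiteness of the index. For a unital inclusion $C\subset D$ of simple \Cs-algebras of finite index, they proved that simple intermediate subalgebras $A$ and $B$ with $d(A,B)<(10N)^{-4}$ are conjugate by a unitary in $C'\cap C^*(A,B)$. Here $N$ is the size of a quasi-basis in the unit ball of $D$. Dickson \cite[Theorem 3.7]{Di} obtained a universal constant. He allows arbitrary unital $C\subset D$, and assumes a quasi-basis for $C\subset A$ and a faithful conditional expectation of $D$ onto $B$. If $d(A,B)\le\gamma<10^{-6}$, he finds a conjugating unitary $u\in C'\cap D$ with $\|u-1\|\le16\sqrt{110}\,\gamma^{1/2}+880\gamma$. Ghosh and Kumar \cite[Corollary 4.3]{GK} have given an estimate which is linear in the interior angle of the two subalgebras, with constants depending on the index. Related rigidity results are in Ino \cite{In} and Azzouz--Ghosh--Palcoux \cite{AGP}.

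In this paper we show that the constant in the theorem of Ino and Watatani is $1$. This is the best possible, since the distance never exceeds $1$. We also remove most of the hypotheses. It is enough that $C$ is simple and has finite index in $A$. Then every $B\supset C$ with $d(A,B)<1$, in any ambient algebra, equals $uAu^*$ for a unitary $u\in C'\cap C^*(A,B)$ with $\|u-1\|\le4d(A,B)$ (Theorem \ref{thm:main}). In particular, the existence of a conditional expectation of $B$ onto $C$ is a part of the conclusion. If $C\subset B$ is known to have finite index, a one-sided version holds as well (Proposition \ref{prop:near}). Simplicity of $C$ is essential for our statement (Example \ref{ex}), so the non-simple case of Dickson's theorem is not covered.

Following Christensen \cite{Ch} and \cite{IW,Di}, we obtain a homomorphism from a projection which commutes with a representation of $A$. Those papers start from the Jones projection onto $B$, which is not available here. We construct our projection by minimizing the top of the spectrum over a \Cs-convex set. Homotopy arguments then take the place of small norm estimates, and this is why we can reach the distance $1$.

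\section{Distance, index and averaging}

Inclusions of \Cs-algebras are unital. For closed subspaces $X,Y$ of a \Cs-algebra $D$, let $d(X,Y)$ be the Hausdorff distance between their unit balls, and put
\[
\delta(X,Y)=\sup\{\dist(x,Y)\mid x\in X,\ \|x\|\le1\}.
\]
Then $\delta(X,Y)\le d(X,Y)\le1$. Suppose that $\delta(Y,X)<1$. If $X\subset Y$, then $X=Y$ by Riesz's lemma. If $X$ is finite-dimensional, then $\dim Y\le\dim X$ by \cite[IV, \S2]{Ka}.

For \Cs-subalgebras $A,B\subset D$ we regard $A^{**},B^{**}$ as subalgebras of $D^{**}$. Weak$^*$ compactness gives $\delta(A^{**},B^{**})\le\delta(A,B)$. We also have $\delta(pAq,pBq)\le\delta(A,B)$ for projections $p,q\in A\cap B$. Approximants of self-adjoint elements can be chosen self-adjoint. We write $\chi$ for the characteristic function of $(0,\infty)$.

\begin{lemma}\label{lem:est}
Let $D$ be a unital \Cs-algebra, $p,q,q'\in D$ projections, and $0\le\alpha<\pi/2$.
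\begin{enumerate}
\item Let $x=u|x|$ be invertible. If $\varphi(x)$ lies in the closed sector $|\arg\zeta|\le\alpha$ for every state $\varphi$, then $\|u-1\|\le2\sin(\alpha/2)$.
\item If $y=y^*$ and $\|y-(2p-1)\|\le\sin\alpha$, then $y$ is invertible and $\|\chi(y)-p\|\le\sin(\alpha/2)<1/\sqrt2$.
\item If $\|p-q\|<1/\sqrt2$ and $\|p-q'\|<1/\sqrt2$, then $\|q-q'\|=\|(1-q')q\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\zeta$ in the spectrum of $u$, take a state with $\varphi(u)=\zeta$. Then $\varphi(x)=\zeta\varphi(|x|)$, so $|\arg\zeta|\le\alpha$.

(2) Apply (1) to $x=(2p-1)y$. It satisfies $\|x-1\|\le\sin\alpha$, and its unitary part is $(2p-1)(2\chi(y)-1)$.

(3) The triangle inequality for angles between vectors gives $\|q-q'\|<1$. The formula holds for any two projections at distance less than one, see \cite[I, Theorem 6.34]{Ka}.
\end{proof}

The next lemma allows us to compare ranks of projections at any distance less than one.

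\begin{lemma}\label{lem:kappa}
Let $A,B\subset D$, with $B$ finite-dimensional and $\delta(A,B)<1$. For each projection $p\in A$ there is a projection $q\in B$ with $\|p-q\|<1/\sqrt2$. The class $\kappa(p)=[q]\in K_0(B)$ is independent of the choice of $q$. The map $\kappa$ is locally constant and is additive on orthogonal projections.
\end{lemma}
\begin{proof}
The projection $q$ exists by Lemma \ref{lem:est}(2). Let $U$ be a continuous map from a compact metric space into the unitary group of $A$. Call a continuous $B$-valued map $b$ \emph{adapted} to $U$ if $\re(U^*b)$ is positive and invertible at every point. Adapted maps exist by a partition of unity. They take invertible values and form a convex set. Hence, when $U$ is a loop, the winding numbers of the determinants of $b$ in the simple summands of $B$ depend only on $U$.

Put $U_p(\zeta)=\zeta p+1-p$ for $\zeta\in\mathbb T$. Since $\|U_p-U_q\|<\sqrt2$, the loop $U_q$ is adapted to $U_p$. Its winding numbers are the ranks of $q$. Thus $\kappa$ is well defined, and therefore locally constant. For orthogonal $p_1,p_2$, take a map on $\mathbb T^2$ adapted to $U_{p_1}(\zeta_1)U_{p_2}(\zeta_2)$. Its winding numbers along the diagonal are the sums of those along the two coordinate circles. This proves additivity.
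\end{proof}

\begin{defn}\upshape
An inclusion $N\subset M$ has \emph{finite index} if there are a conditional expectation $E:M\to N$ and $\lambda>0$ with $E(x)\ge\lambda x$ for all positive $x\in M$.
\end{defn}

If $N$ is simple, this agrees with Watatani's definition \cite{Wa}. Indeed, Izumi \cite[Theorem 3.3 and Corollary 3.4]{Iz} proved that $M$ is then a finite direct sum of simple \Cs-algebras, and that $E$ has a quasi-basis, that is, $u_1,\dots,u_n\in M$ with $x=\sum_iu_iE(u_i^*x)$ for all $x\in M$.

Finite index is preserved by composition of inclusions, by shrinking $M$, by cutting with a projection of $N$, and by matrix amplification \cite[Theorem 1]{FK}. If $N$ is simple and $Q\in N'\cap M$ is a nonzero projection, then $NQ\subset QMQ$ has finite index, with expectation $x\mapsto E(Q)^{-1}E(x)Q$.

A projection $f\in N^{**}$ has \emph{finite rank} if $fN^{**}f$ is finite-dimensional. Let $z_N$ be the supremum of the minimal projections of $N^{**}$. It is central, and $x\mapsto xz_N$ is isometric on $N$. The following facts are known, see \cite{FK,Wa}.

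\begin{lemma}\label{lem:index}
Let $N\subset M$ have finite index. A projection of finite rank in $N^{**}$ has finite rank in $M^{**}$, and $z_N=z_M$. If $N$ is simple, then $N'\cap M$ is finite-dimensional.
\end{lemma}
\begin{proof}
The inequality $E(x)\ge\lambda x$ passes to the biduals. On $fM^{**}f$ for $f\in N^{**}$ of finite rank, and on $N'\cap M$ for simple $N$, it gives a positive functional $\varphi$ with $\varphi(x)\ge\|x\|$ for $x\ge0$. This bounds the number of orthogonal positive elements of norm one, so these algebras are finite-dimensional. In particular $z_N\le z_M$. The map $x\mapsto E(x)(E(z_M)z_M)^{-1}$ is a normal conditional expectation of the atomic algebra $M^{**}z_M$ onto $N^{**}z_M$. The range of such an expectation is atomic \cite{To}, so $z_M\le z_N$.
\end{proof}

We shall use the basic construction in matrix form. Let $C$ be simple and let $E:A\to C$ have a quasi-basis $u_1,\dots,u_n$. The element $\operatorname{Index}E=\sum_iu_iu_i^*$ is invertible and central in $A$. Put
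\[
\pi(a)=[E(u_i^*au_j)]_{i,j},\qquad v=(\operatorname{Index}E)^{-1/2}(u_1,\dots,u_n),\qquad P=v^*v .
\]
The row $v$ is the one used in \cite{Di}. The map $\pi:A\to M_n(C)$ is an injective $*$-homomorphism, $vv^*=1$, and $av=v\pi(a)$ for $a\in A$. Hence $P\le\pi(1)$ is a projection commuting with $\pi(A)$, the map $a\mapsto\pi(a)P=v^*av$ is isometric, and
\begin{equation}\label{eq:P}
PM_n(A)P=\pi(A)P .
\end{equation}
The same holds for $A^{**}$.

For a projection $p\in M_m(C)$ and a \Cs-algebra $X\supset C$, write $X[p]=pM_m(X)p$. Then $C[\pi(1)]$ is the basic construction for $E$. The dual expectation is $x\mapsto\pi(vxv^*)$, and $\pi(A)\subset C[\pi(1)]$ has finite index \cite[Section 2.3]{Wa}. We also put
\[
\sigma(c)=c\oplus\pi(c)\in M_{1+n}(C),\qquad c\in C .
\]
The inclusion $\sigma(C)\subset C[\sigma(1)]$ has finite index. In fact, if $x_0,x_1$ are the diagonal blocks of $x\ge0$, then $x\le2(x_0\oplus x_1)$, so we can use the expectation $x\mapsto\frac12\sigma(x_0+E(vx_1v^*))$.

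Next we turn to averaging. For a simple unital \Cs-algebra $N$, let $\cS(N)$ be the set of operations
\[
T(x)=\sum_{i=1}^kc_i^*xc_i,\qquad c_i\in N,\quad\sum_{i=1}^kc_i^*c_i=1 .
\]
They act on every $N$-bimodule and form a convex semigroup. A vector is fixed by $\cS(N)$ if and only if it is \emph{central}, that is, commutes with $N$. The following is a form of the excision of pure states \cite{AAP}.

\begin{lemma}\label{lem:exc}
Let $N\subset M$ with $N$ simple.
\begin{enumerate}
\item Let $g\in N$ be positive and nonzero, with support $r\in N^{**}$. There is $T\in\cS(N)$ with $T(x)=T(rxr)$ for all $x\in M$.
\item Let $h=h^*\in M$, let $f\in N^{**}$ be a minimal projection, and let $I$ be an open interval containing the spectrum of $fhf$ in $fM^{**}f$. Then $g$ can be chosen so that $I$ contains the spectrum of $rhr$ in $rM^{**}r$, and hence that of $T(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
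(1) By simplicity $1=\sum_ix_i^*g^2x_i$ for some $x_i\in N$. Put $c_i=gx_i$.

(2) Let $\omega$ be the pure state of $N$ with support $f$, and let $\Lambda$ be the convex set of positive contractions $c\in N$ with $\omega(c)=1$. If a state $\varphi$ of $M$ equals $1$ on $\Lambda$, then it vanishes on the left kernel of $\omega$. By purity it extends $\omega$, so $\varphi(f)=1$ and $\varphi(h)\in I$. By compactness there are therefore $c\in\Lambda$ and $\eta>0$ such that $\varphi(c)\le1-2\eta$ for all states $\varphi$ with $\varphi(h)\notin I$. Put $g=(c-1+\eta)_+$. A state of $M^{**}$ with $\varphi(r)=1$ has $\varphi(c)\ge1-\eta$, and so $\varphi(h)\in I$.
\end{proof}

The next lemma is a Dixmier type property. It is related to the outerness theorems of Kishimoto \cite{Ki} and Izumi \cite[Section 7]{Iz}, and to Magajna's averaging by \Cs-convex combinations \cite{Ma}.

\begin{lemma}\label{lem:av}
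Let $N$ be simple and unital, and let $X$ be a Hilbert $N$-module with a unital $*$-representation of $N$ by adjointable operators. For $x\in X$, the closure of $\cS(N)x$ contains a central vector.
\end{lemma}
\begin{proof}
The row $(c_1^*,\dots,c_k^*)$ is a contraction from $X^k$ to $X$, so $\langle Ty,Ty\rangle\le T(\langle y,y\rangle)$ for $T\in\cS(N)$. The closure $K$ of $\cS(N)x$ is convex and invariant. Let $\mu=\inf_{y\in K}\|y\|$. Then $\langle y,y\rangle\ge\mu^2$ for all $y\in K$. Otherwise Lemma \ref{lem:exc} would give $T$ with $\|Ty\|^2\le\|T(\langle y,y\rangle)\|<\mu^2$. Applying this to the midpoint of $y,y'\in K$, we get from the parallelogram law that
\[
\langle y-y',y-y'\rangle\le2\|y\|^2+2\|y'\|^2-4\mu^2 .
\]
Thus $K$ has a unique element of minimal norm, and every $T$ fixes it.
\end{proof}

Passing to $X^k$, we can average finitely many vectors at the same time. The lemma applies to $X=M$ whenever $N\subset M$ has finite index, because $\|E(x^*x)\|^{1/2}$ is then equivalent to the \Cs-norm.

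The following example shows what can go wrong without the hypotheses of our results.

\begin{exam}\label{ex}\upshape
Let $C=\bigotimes_{n\ge1}M_3(\mathbb C)$, embedded in $\ell^\infty(C)$ as the constant sequences. Let $N\subset\ell^\infty(C)$ consist of the convergent sequences, and put $D=M_2(\ell^\infty(C))$. For $k=0,1,2$, let $e_k=(e_k^{(n)})_n$, where $e_0^{(n)},e_1^{(n)},e_2^{(n)}$ are the diagonal matrix units of the $n$-th tensor factor. Take unitaries $U_0=1,U_1,U_2$ which generate $M_2(\mathbb C)$ and are within $\varepsilon$ of $1$. Put
\[
U=\sum_ke_k\otimes U_k,\qquad B=UM_2(N)U^* .
\]
Since $U$ commutes with $N$ modulo null sequences, $N\subset B$. Moreover
\[
\delta(M_2(C),B)\le d(M_2(N),B)\le2\varepsilon .
\]
An element of $C'\cap B$ is a sequence of scalar matrices $m_n$ such that $\sum_ke_k^{(n)}\otimes U_k^*m_nU_k$ converges. The limit commutes with $C$, so it is some $m\in M_2(\mathbb C)$. Then $U_k^*m_nU_k\to m$ for each $k$, which forces $m\in\mathbb C1$. Thus $C'\cap B$ has a character, and contains no unital copy of $M_2(\mathbb C)$. Consequently no unitary commuting with $C$ carries $M_2(C)$ or $M_2(N)$ into $B$.
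\end{exam}

\section{Perturbations}

Throughout this section $C$ is a simple unital \Cs-algebra and $C\subset A,B\subset D$. In Lemmas \ref{lem:mat}--\ref{lem:conj} we assume that $C$ is infinite-dimensional. Whenever $C\subset A$ has finite index, we use the notation $\pi,v,P,\sigma$ of Section 2.

Our first lemma passes to matrices without loss in the constant. We shall also use it with $A$ and $B$ exchanged.

\begin{lemma}\label{lem:mat}
Put $\gamma=\delta(A,B)$. In {\upshape(2)} and {\upshape(3)}, let $p\in M_m(C)$ be a projection and let $N\subset C[p]$ be simple and of finite index.
\begin{enumerate}
\item If $f\in M_m(C^{**})$ has finite rank, then $\delta(fM_m(A^{**})f,fM_m(B^{**})f)\le\gamma$.
\item For $\varepsilon>0$ there is a nonzero positive $g\in N$, with support $r$, such that every $x\in A[p]$ admits $y\in B[p]$ with $\|r(x-y)r\|\le(\gamma+\varepsilon)\|x\|$.
\item We have $\delta(N'\cap A[p],B[p])\le\gamma$. If $C\subset B$ has finite index, then $\delta(N'\cap A[p],N'\cap B[p])\le\gamma$.
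\end{enumerate}
\end{lemma}
\begin{proof}
(1) All irreducible representations of $C$ are infinite-dimensional. Hence $f=s_0s_0^*$ for a column $s_0\in M_{m,1}(C^{**})$. Write $x=s_0(s_0^*xs_0)s_0^*$ and approximate $s_0^*xs_0\in A^{**}$ by an element of $B^{**}$.

(2) Put $\eta=\varepsilon/3$. Take a minimal projection $f\in N^{**}$. By Lemma \ref{lem:index} it has finite rank in $M_m(C^{**})$, so $f=s_0s_0^*$ as above. By Kaplansky's theorem, $s_0$ is a strong$^*$ limit of contractions $s\in pM_{m,1}(C)$. As $f$ has finite rank, we can choose $s$ so that $h=p-ss^*$ satisfies $\|fhf\|<\eta^2$. Lemma \ref{lem:exc} gives $g$ with $\|rhr\|<\eta^2$, and so $\|hr\|<\eta$. Given $x$, choose $b\in B$ with $\|s^*xs-b\|\le(\gamma+\eta)\|x\|$. Since $x-ss^*xss^*=hx+ss^*xh$, the element $y=sbs^*$ works.

(3) Let $x\in N'\cap A[p]$. Take $g,y$ from (2) and $T$ from Lemma \ref{lem:exc}(1). Then
\[
\|x-T(y)\|=\|T(r(x-y)r)\|\le(\gamma+\varepsilon)\|x\| .
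\]
If $C\subset B$ has finite index, so does $N\subset B[p]$, and we apply Lemma \ref{lem:av} to $T(y)$.
\end{proof}

\begin{lemma}\label{lem:atom}
Assume that $C\subset A$ has finite index and $\delta(B,A)<1$.
\begin{enumerate}
\item The projection $z=z_C$ commutes with $A$ and $B$, and $b\mapsto bz$ is injective on $B$.
\item Let $f,f'$ be minimal projections of $\pi(A)^{**}$. Let $q\le f$ and $q'\le f'$ be projections in $M_n(B^{**})$ with $\|q-Pf\|<1/\sqrt2$ and $\|q'-Pf'\|<1/\sqrt2$. Then $q$ is minimal in $M_n(B^{**})$. If $f$ and $f'$ are inequivalent in $\pi(A)^{**}$, then $qM_n(B^{**})q'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:index}, $z=z_A$, so $zA^{**}(1-z)=0$. Since $\delta(B^{**},A^{**})<1$, we get $zB^{**}(1-z)=0$. Suppose that $bz=0$ for a positive $b\in B$ of norm one. Choose $a\in A$ with $t=\|a-(2b-1)\|<1$. Then $\|a+1\|=\|(a+1)z\|\le t$. Hence $\|2b\|\le2t<2$, a contradiction.

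(2) Let $e=f$ for the first assertion and $e=f+f'$ for the second. By Lemma \ref{lem:index}, $e$ has finite rank in $M_n(C^{**})$ and in $M_n(A^{**})$. Lemmas \ref{lem:mat}(1) and \ref{lem:kappa} give a map $\kappa$ from the projections of $eM_n(B^{**})e$ to $K_0(eM_n(A^{**})e)$, and $\kappa(q)=[Pf]$. By \eqref{eq:P}, $Pf$ is a minimal projection of $M_n(A^{**})$. Since $\kappa$ is additive and does not vanish on any nonzero projection, $q$ is minimal.

If $qM_n(B^{**})q'\ne0$, then the orthogonal minimal projections $q,q'$ are equivalent, hence homotopic under $e$. Thus $[Pf]=[Pf']$. This is impossible, because $PfM_n(A^{**})Pf'=f\pi(A)^{**}f'P=0$.
\end{proof}

We let $z$ act diagonally on matrices. The next two lemmas are the core of the proof. Together they produce a counterpart of the projection $P$ over $B$.

\begin{lemma}\label{lem:Q}
Assume that $C\subset A$ has finite index and $d(A,B)<1$. Then there is a projection $Q\in\pi(A)'\cap B[\pi(1)]$ with $\|P-Q\|<1/\sqrt2$.
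\end{lemma}
\begin{proof}
Let $N$ be one of the finitely many simple summands of $\pi(A)$, with unit $p$. It suffices to find a projection in $N'\cap B[p]$ at distance less than $1/\sqrt2$ from $Pp$. The inclusion $N\subset C[p]$ has finite index, so $z_N=pz$. Fix $\alpha\in(0,\pi/2)$ with $d(A,B)<\sin\alpha$, and put
\[
K=\{y\in B[p]\mid y=y^*,\ \|y-(2Pp-p)\|\le\sin\alpha\}.
\]
This set is convex and $\cS(N)$-invariant, and it is nonempty by Lemma \ref{lem:mat}(3). Let $\lambda(y)$ be the maximum of the spectrum of $y$. For $\varepsilon>0$ put
\[
\mu=\inf_{y\in K}\lambda(y)\ge1-\sin\alpha>0,\qquad K_\varepsilon=\{y\in K\mid\lambda(y)\le\mu+\varepsilon\}.
\]
We shall show that $\chi$ is almost constant on $K_\varepsilon$.

Let $f\in N^{**}$ be minimal and $y\in K$. By Lemma \ref{lem:est}(2), $\|\chi(fyf)-Pf\|\le\sin(\alpha/2)$. Hence $\chi(fyf)$ is minimal by Lemma \ref{lem:atom}(2), and the spectrum of $fyf$ has exactly one positive point. This point is at most $\lambda(y)$. It is at least $\mu$, since otherwise Lemma \ref{lem:exc} gives $T$ with $\lambda(T(y))<\mu$.

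Let $y_1,y_2\in K_\varepsilon$, $q_i=\chi(fy_if)$ and $t=\|q_1q_2\|$. Since $\|y_i\|\le2$,
\[
\mu q_i-2(f-q_i)\le fy_if\le(\mu+\varepsilon)q_i .
\]
The preceding paragraph, applied to $(y_1+y_2)/2$, gives
\[
2\mu\le(\mu+\varepsilon)\|q_1+q_2\|=(\mu+\varepsilon)(1+t).
\]
Therefore $1-t^2\le4\varepsilon/\mu$. As $q_1q_2q_1=t^2q_1$, we obtain
\begin{equation}\label{eq:flat}
q_1y_2q_1\ge(\mu-L\varepsilon)q_1,\qquad\text{where }L=4(\mu+2)/\mu .
\end{equation}

Now fix $y_1\in K_\varepsilon$. Choose matrix units $e^\iota_{jk}$ for each type I factor summand of $N^{**}z_N$, and put
\[
f_\iota=e^\iota_{11},\qquad q_\iota=\chi(f_\iota y_1f_\iota),\qquad F=\sum_\iota\sum_je^\iota_{j1}q_\iota e^\iota_{1j}\in B[p]^{**}z .
\]
The projection $F$ commutes with $N^{**}$ and satisfies $Ff_\iota=q_\iota$ and $\|F-Ppz\|\le\sin(\alpha/2)$. By Lemma \ref{lem:atom}(2), $FB[p]^{**}F=N^{**}F$.

Let $y\in K_\varepsilon$, and write $FyF=hF$ with $h=h^*\in N^{**}z_N$. For a unitary $w\in N$ we have $w^*yw\in K_\varepsilon$, so \eqref{eq:flat} gives $f_\iota w^*hwf_\iota\ge(\mu-L\varepsilon)f_\iota$. By Kadison's transitivity theorem, the projections $wf_\iota w^*$ exhaust the minimal projections of $N^{**}$. Hence $FyF\ge(\mu-L\varepsilon)F$, and
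\[
\mu F(p-\chi(y))F\le F((\mu+\varepsilon)p-y)F\le(L+1)\varepsilon F .
\]
Both $F$ and $\chi(y)z$ are within $\sin(\alpha/2)$ of $Ppz$. Lemma \ref{lem:est}(3) therefore gives $\|F-\chi(y)z\|^2\le(L+1)\varepsilon/\mu$. By Lemma \ref{lem:atom}(1),
\[
\|\chi(y)-\chi(y')\|\le2\sqrt{(L+1)\varepsilon/\mu}\qquad\text{for all }y,y'\in K_\varepsilon .
\]
Thus, for any sequence $y_k\in K_{1/k}$, the projections $\chi(y_k)$ converge in $B[p]$, and the limit is independent of the sequence. Replacing $y_k$ by $w^*y_kw$, we see that the limit commutes with $N$. Its distance from $Pp$ is at most $\sin(\alpha/2)$.
\end{proof}

\begin{lemma}\label{lem:corner}
In the situation of Lemma \ref{lem:Q}, we have $QM_n(B)Q=\pi(A)Q$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:atom}(2), applied to the projections $Qf$, shows that
\begin{equation}\label{eq:atomic}
QM_n(B^{**})Qz=\pi(A)^{**}Qz .
\end{equation}
By Lemma \ref{lem:atom}(1), the center of $\pi(A)$ then commutes with $QM_n(B)Q$. So we may fix a simple summand $N$ of $\pi(A)$, with unit $p$, and replace $Q$ by $Qp$. We have to show that $M=QB[p]Q$ equals $NQ$. By \eqref{eq:atomic} and Lemma \ref{lem:atom}(1), for $h=h^*\in M$ and minimal $f\in N^{**}$ there are real numbers $\lambda_f(h)$ with
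\begin{equation}\label{eq:scalar}
fhf=\lambda_f(h)fQ,\qquad\|h\|=\sup_f|\lambda_f(h)| .
\end{equation}

We claim that, for self-adjoint $y\in M$ and $x\in A[p]$,
\begin{equation}\label{eq:claim}
\dist(y,NQ)\le\|y-x\| .
\end{equation}
Fix a state $\psi$ of $D[p]$ with $\psi(Q)=1$. The inclusion $N\subset A[p]$ has finite index, with an expectation $E_N$, say. On the finite-dimensional algebra $R=N'\cap A[p]$, $E_N$ is a faithful state. So there is $\xi\in R$ with $E_N(\xi t)=\psi(t)p$ for $t\in R$. Define
\[
\Phi:A[p]\to N,\qquad\Phi(t)=\tfrac12E_N(\xi t+t\xi^*).
\]
This is a bounded $*$-preserving $N$-bimodule map with $\Phi(t)=\psi(t)p$ for $t\in R$. In particular it is the identity on $N$.

Put $a=\Phi(x)$. Let $f$ be minimal, $\lambda=\lambda_f(y-aQ)$ and $\varepsilon>0$. By Lemma \ref{lem:exc} for $NQ\subset M$, there is $T_1\in\cS(N)$ with $\|T_1(y-aQ)-\lambda Q\|<\varepsilon$. By Lemma \ref{lem:av}, the closure of $\cS(N)T_1(x-a)$ contains some $t\in R$. Since $\Phi$ vanishes on this closure, $\psi(t)=0$. Choose $T=T_2T_1$ with $\|T(x-a)-t\|<\varepsilon$. As $\psi(T(aQ))=\psi(T(a))$, the number
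\[
\psi(T(y-x))=\psi(T(y-aQ))-\psi(T(x-a))
\]
is within $2\varepsilon$ of $\lambda$. Hence $|\lambda|\le\|y-x\|$. By \eqref{eq:scalar}, $\|y-aQ\|\le\|y-x\|$, which proves \eqref{eq:claim}.

Choose $\gamma'$ with $\delta(B,A)<\gamma'<1$. Take $g$ from Lemma \ref{lem:mat}(2), with $A$ and $B$ exchanged, for the constant $\gamma'$. We may assume $\|g\|=1$. Put $H=\overline{gMg}$ and $H_0=\overline{gNg}\,Q\subset H$. Let $y\in H$ be a self-adjoint contraction. Then $g^{1/k}yg^{1/k}\to y$, so $\dist(y,A[p])\le\gamma'$. By \eqref{eq:claim}, $\dist(y,NQ)\le\gamma'$. Compressing by $g^{1/k}$ again, we get $\dist(y,H_0)\le\gamma'$. Riesz's lemma for the self-adjoint parts gives $H=H_0$. Finally, write $p=\sum_ix_i^*g^2x_i$ with $x_i\in N$. Then every $y\in M$ satisfies
\[
y=\sum_{i,j}x_i^*g\,(gx_iyx_j^*g)\,gx_j\in NQ .\qedhere
\]
\end{proof}

Next we move $Q$ to the unit of $B$ by a homotopy which commutes with $C$.

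\begin{lemma}\label{lem:conj}
Assume that $C\subset A$ has finite index and $\delta(A,B)<1$. Let $Q\in\pi(A)'\cap B[\pi(1)]$ be a projection with $\|P-Q\|<1/\sqrt2$. Suppose that $\pi(C)Q\subset QM_n(B)Q$ has finite index, and that $R=\sigma(C)'\cap B[\sigma(1)]$ is finite-dimensional. Then there are a row $w\in M_{1,n}(B)$ and a unitary $u\in C'\cap C^*(A,B)$ such that
\[
ww^*=1,\qquad w^*w=Q,\qquad uau^*=w\pi(a)w^*\quad(a\in A).
\]
\end{lemma}
\begin{proof}
We work in $D[\sigma(1)]$ and denote its unit by $I$. Put $e=1\oplus0$ and $V=\begin{pmatrix}0&v\\0&0\end{pmatrix}$, and identify $P,Q$ with $0\oplus P$, $0\oplus Q$. The projections
\[
P_t=\cos^2t\;e+\sin t\cos t\;(V+V^*)+\sin^2t\;P,\qquad0\le t\le\pi/2,
\]
lie in $\sigma(C)'\cap A[\sigma(1)]$. By Lemma \ref{lem:mat}(3), for each $t$ there is a self-adjoint $y\in B[\sigma(1)]$ such that $\re((2P_t-I)y)$ is positive and invertible. At the endpoints we can take $2e-I$ and $2Q-I$. A partition of unity gives finitely many self-adjoint $y_j\in B[\sigma(1)]$, including these two, and a path $y(t)=\sum_j\varphi_j(t)y_j$ from $2e-I$ to $2Q-I$ such that
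\[
\re((2P_t-I)y(t))\ge\eta I
\]
for some $\eta>0$ and all $t$. For any $T\in\cS(\sigma(C))$, the path $T(y(t))$ has the same endpoints and satisfies the same inequality. In particular its spectrum misses $(-\eta,\eta)$.

Let $Z$ be the central support of $Q$ in $R$, and write $Z=\sum_ix_ix_i^*$ with finitely many $x_i\in RQ$. The expectation of $QM_n(B)Q$ onto $\pi(C)Q$ makes $B[\sigma(1)]Q$ a Hilbert $\sigma(C)$-module, with a norm equivalent to the given one. Its central vectors form $RQ$. Apply Lemma \ref{lem:av} to all the vectors $y_jx_i$ simultaneously. We get $T$ and $r_j\in RZ$ with
\[
\|T(y_j)Z-r_j\|<\eta/3 .
\]
For the two endpoint elements, which lie in $R$, we take $r_j=y_jZ$. The self-adjoint element
\[
\sum_j\varphi_j(t)\re r_j\ +\ (I-Z)T(y(t))(I-Z)
\]
is within $2\eta/3$ of $T(y(t))$, and so it is invertible. Apply $\chi$ to its two blocks. The second block gives a path of projections from $e(I-Z)$ to $0$, so $e\le Z$. The first block then gives a path of projections in $R$ from $e$ to $Q$. Hence there is a row $w\in M_{1,n}(B)$ with $ww^*=1$, $w^*w=Q$ and $cw=w\pi(c)$ for $c\in C$.

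The map $\phi(a)=w\pi(a)w^*$ is a unital $*$-homomorphism of $A$ into $B$ which fixes $C$. The element $x=wv^*\in C^*(A,B)$ satisfies $xa=\phi(a)x$. Since $\|P-Q\|<1$, both $x^*x=vQv^*$ and $xx^*=wPw^*$ are invertible. The unitary $u=x|x|^{-1}$ therefore implements $\phi$, and in particular it commutes with $C$.
\end{proof}

For small distances there is a direct construction, which gives the norm estimate.

\begin{lemma}\label{lem:small}
Let $G$ be a group of unitaries spanning $A$. Let $v\in M_{1,n}(A)$ and a $*$-preserving map $\pi:G\to M_n(B)$ satisfy $vv^*=1$ and $gv=v\pi(g)$. Let $0\le\theta<\pi/4$. Suppose that a projection $Q\in\pi(G)'\cap M_n(B)$ and a row $w_0\in M_{1,n}(B)$ satisfy
\[
\|Q-v^*v\|\le\sin\theta,\qquad\|w_0-v\|\le\sin\theta\cos\theta .
\]
Then $x=w_0Qv^*(vQv^*)^{-1/2}$ is invertible, and its unitary part $u$ satisfies $uAu^*\subset B$ and $\|u-1\|\le\theta$.
\end{lemma}
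\begin{proof}
The element $k=(vQv^*)^{1/2}$ commutes with $G$, and $k\ge\cos\theta$. The column $j=Qv^*k^{-1}$ satisfies $j^*j=1$, $jj^*=Q$, $vj=k$ and $jg=\pi(g)j$. Thus $\|x-k\|=\|(w_0-v)j\|\le\sin\theta\cos\theta$. It follows that $x$ is invertible and that $|\arg\varphi(x)|\le\theta$ for all states $\varphi$. Lemma \ref{lem:est}(1) gives $\|u-1\|\le\theta$. Finally $u=(xx^*)^{-1/2}x$, and both $xx^*=w_0Qw_0^*$ and $xgx^*=w_0\pi(g)Qw_0^*$ belong to $B$.
\end{proof}

We can now treat near inclusions. From here on $C$ may be finite-dimensional.

\begin{prop}\label{prop:near}
Let $C\subset A,B\subset D$ be unital \Cs-algebras. Assume that $C$ is simple and has finite index in $A$ and in $B$. If $\gamma=\delta(A,B)<1$, then there is a unitary $u\in C'\cap C^*(A,B)$ with $uAu^*\subset B$ and $\|u-1\|\le4\gamma$. If $\gamma<1/2$, we can take $\|u-1\|\le\frac12\arcsin2\gamma$.
\end{prop}
\begin{proof}
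The bound $4\gamma$ is trivial for $\gamma\ge1/2$, and otherwise it follows from the last assertion. For $\gamma<1/2$ put $\theta=\frac12\arcsin2\gamma$, so that $\gamma=\sin\theta\cos\theta$.

Suppose first that $C$ is infinite-dimensional, and write $\gamma=\sin\alpha$ with $0\le\alpha<\pi/2$. The relative commutants in Lemma \ref{lem:mat}(3) are finite-dimensional, so distances to them are attained. Apply that lemma and Lemma \ref{lem:est}(2) to $2Pp-p$, for the unit $p$ of each simple summand of $\pi(A)$. We obtain a projection $Q\in\pi(A)'\cap B[\pi(1)]$ with $\|P-Q\|\le\sin(\alpha/2)$. Since $\sigma(C)\subset B[\sigma(1)]$ has finite index, Lemma \ref{lem:conj} applies and gives $u$.

If $\gamma<1/2$, apply Lemma \ref{lem:mat}(3) to $N=\sigma(C)$ and the matrix $V$ in the proof of Lemma \ref{lem:conj}. The upper right block of the approximant is a row $w_0$ over $B$ with $\|w_0-v\|\le\gamma$ and $cw_0=w_0\pi(c)$ for $c\in C$. As $\alpha/2\le\theta$, Lemma \ref{lem:small} applies with the unitary group of $A$ as $G$. The element $x$ there commutes with $C$, hence so does its unitary part.

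Suppose next that $C$ is a full matrix algebra. Then $A=C\otimes(C'\cap A)$, and likewise for $B$ and $D$. Cutting by a minimal projection of $C$, we may assume that $C=\mathbb C$. Then $A$ and $B$ are finite-dimensional. Let $e^i_{jk}$ be matrix units for $A=\bigoplus_iM_{n_i}(\mathbb C)$. By Lemma \ref{lem:kappa}, $\sum_in_i\kappa(e^i_{11})=[1]$ in $K_0(B)$. So there is a unital $*$-homomorphism $\phi:A\to B$ with $[\phi(e^i_{11})]=\kappa(e^i_{11})$. By the definition of $\kappa$, there are $s_i\in C^*(A,B)$ with $s_i^*s_i=e^i_{11}$ and $s_is_i^*=\phi(e^i_{11})$. The unitary $u=\sum_{i,j}\phi(e^i_{j1})s_ie^i_{1j}$ implements $\phi$.

If $\gamma<1/2$, take a finite group $G$ of unitaries spanning $A$, for example the signed permutation matrices in $A$. Let $n=|G|$, let $\pi$ be the left regular representation, and put $v=n^{-1/2}(g)_{g\in G}$. Then $vv^*=1$ and $gv=v\pi(g)$. Choose $b(g)\in B$ with $\|b(g)-g\|\le\gamma$, and put
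\[
w_0=n^{-1/2}(b(g))_{g\in G},\qquad Y=n^{-1}[b(g^{-1}h)]_{g,h\in G}.
\]
Then $\|w_0-v\|\le\gamma$, and $Y$ commutes with $\pi(G)$. The difference $Y-v^*v$ is an average of permutation matrices multiplied by the elements $b(g)-g$, so its norm is at most $\gamma$. By Lemma \ref{lem:est}(2), $Q=\chi(2\re Y-1)$ satisfies $\|Q-v^*v\|\le\sin\theta$. Lemma \ref{lem:small} completes the proof.
\end{proof}

Our main theorem needs no assumption on $B$ other than that it contains $C$.

\begin{thm}\label{thm:main}
Let $D$ be a unital \Cs-algebra, and let $C\subset A\subset D$ with $C$ simple and of finite index in $A$. Let $B$ be any \Cs-algebra with $C\subset B\subset D$. If $d(A,B)<1$, then there is a unitary $u\in C'\cap C^*(A,B)$ such that
\[
uAu^*=B\qquad\text{and}\qquad\|u-1\|\le4d(A,B).
\]
If $d(A,B)<1/2$, we can take $\|u-1\|\le\frac12\arcsin(2d(A,B))$.
\end{thm}
\begin{proof}
If $C$ is finite-dimensional, then $\dim B\le\dim A<\infty$, and Proposition \ref{prop:near} gives the result.

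Let $C$ be infinite-dimensional, and take $Q$ from Lemma \ref{lem:Q}. By Lemma \ref{lem:corner}, the inclusion $\pi(C)Q\subset QM_n(B)Q$ is isomorphic to $C\subset A$, so it has finite index. By Lemma \ref{lem:mat}(3), with $A$ and $B$ exchanged,
\[
\delta(\sigma(C)'\cap B[\sigma(1)],\ \sigma(C)'\cap A[\sigma(1)])<1 .
\]
The second algebra is finite-dimensional, hence so is the first. Lemma \ref{lem:conj} gives a row $w$ and a unitary $u_0\in C'\cap C^*(A,B)$ with
\[
u_0Au_0^*=w\pi(A)w^*=wQM_n(B)Qw^*=B .
\]

In particular $C\subset B$ has finite index. Proposition \ref{prop:near} now gives a unitary $u\in C'\cap C^*(A,B)$ with $uAu^*\subset B$ and the required estimates. The map $\beta=\operatorname{Ad}(u_0^*u)$ is an injective $C$-bimodule map of $A$ into itself. The algebra of all $C$-bimodule maps on $A$ is isomorphic to $\pi(C)'\cap C[\pi(1)]$, which is finite-dimensional. So $\beta$ has a minimal polynomial, whose constant term is nonzero by injectivity. Hence $\beta$ is surjective and $uAu^*=B$.
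\end{proof}

\begin{rem}\upshape
(1) The constant $1$ is optimal for every proper inclusion $C\subset D$ of finite index, because $d(C,D)=1$ and $C$ is not conjugate to $D$.

(2) Any conjugating unitary has $\|u-1\|\ge d(A,B)/2$. So the linear order of the estimate is optimal, and the second bound is asymptotically within a factor $2$ of the best possible as $d(A,B)\to0$. We do not claim that the constant $4$ is sharp.

(3) Neither hypothesis on $C$ can be dropped, even at arbitrarily small distances. Consider the pair $M_2(N),B$ of Example \ref{ex}. Over $N$, only the simplicity fails. Over $C$, only the finiteness of the index fails. The pair $M_2(C),B$ shows that Proposition \ref{prop:near} is false without its hypothesis on $C\subset B$.
\end{rem}

We finish with two consequences. The first returns to the setting of \cite{IW}, without the simplicity of $A$, $B$ and $D$.

\begin{cor}
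Let $C\subset D$ be a unital inclusion of finite index with $C$ simple, and let $A,B$ be intermediate \Cs-subalgebras. Then either $d(A,B)=1$, or $A$ and $B$ are conjugate by a unitary in $C'\cap C^*(A,B)$. If $C'\cap D=\mathbb C1$, then $\delta(A,B)=1$ unless $A\subset B$.
\end{cor}
\begin{proof}
The algebra $C$ has finite index in $A$ and in $B$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:near}.
\end{proof}

A type II$_1$ factor is simple as a \Cs-algebra, and finite Jones index implies finite index in our sense \cite{PP}. So Theorem \ref{thm:main} with $D=\mathbb B(H)$ gives the following.

\begin{cor}
Let $N\subset M$ be type $\mathrm{II}_1$ factors of finite Jones index on a Hilbert space $H$. Every \Cs-algebra $B$ on $H$ with $N\subset B$ and $d(M,B)<1$ is of the form $uMu^*$ for a unitary $u\in N'$ with $\|u-1\|\le4d(M,B)$.
\end{cor}

\end{document}
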